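\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\inp}[2]{\langle #1,\,#2\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\U}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\fA}{\mathfrak A}
\newcommand{\bT}{\boldsymbol T}
\newcommand{\bM}{\boldsymbol M}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Classification of $\U(d)$-homogeneous tuples]{A classification of commuting tuples\\ homogeneous under the unitary group}
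\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghara, Kumar, Misra and Pramanick introduced a class $\mathcal A_n\U(\mathbb B_d)$ of $\U(d)$-homogeneous commuting tuples of rank $n$, and described the members whose multiplier is an irreducible representation of dimension $d$. We classify the whole class, for all $n\ge1$ and $d\ge2$, up to unitary equivalence and up to similarity. The multiplier can always be chosen to be a representation. The kernels are then parametrized by positive matrices indexed by dominant weights, and positivity, boundedness and both equivalence relations become explicit conditions on these matrices. We also determine which representations are multipliers of irreducible tuples. On every irreducible bounded symmetric domain, we prove that a tuple in the corresponding class is similar to an essentially unique direct sum of strongly irreducible homogeneous tuples, and that quasi-similarity implies similarity.
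\end{abstract}
\maketitle

\section{Introduction}

Fix an irreducible bounded symmetric domain $\Omega\subset\C^d$ in its Harish-Chandra realization, and write $\K$ for the identity component of its group of linear automorphisms. For the unit ball $\mathbb B_d$, this is the unitary group $\U(d)$. A matrix $k\in\K$ transforms a commuting tuple $\bT=(T_1,\dots,T_d)$ of bounded Hilbert space operators into the tuple $k\cdot\bT$ with entries $\sum_jk_{ij}T_j$. One calls $\bT$ \emph{$\K$-homogeneous} if all these tuples are unitarily equivalent. Let $\cP=\bigoplus_\ell\cP_\ell$ be the polynomial ring in $d$ variables, graded by degree.

\begin{defn}[\cite{GKMP}]\label{class}
A $\K$-homogeneous tuple $\bT$ belongs to $\mathcal A_n\K(\Omega)$ if
\begin{enumerate}
\item[(i)] the space $V=\bigcap_j\ker T_j^*$ has dimension $n$;
\item[(ii)] the vectors $p(\bT)v$, with $p\in\cP$ and $v\in V$, span a dense subspace;
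\item[(iii)] for $w\in\Omega$, the rule $p(\bT)v\mapsto p(w)v$ defines a bounded linear map on this subspace, with norm locally bounded in $w$.
\end{enumerate}
We call $n$ the \emph{rank} of $\bT$. For the ball, the class is denoted $\mathcal A_n\U(\mathbb B_d)$.
\end{defn}

These tuples can be realized as the tuple $\bM$ of multiplications by the coordinates on a space $\cH_K$ of $V$-valued holomorphic functions with reproducing kernel $K$. Homogeneity then becomes the following property of $K$.

\begin{defn}
A sesqui-analytic function $K:\Omega\times\Omega\to\End V$ is \emph{quasi-invariant} with \emph{multiplier} $c$ if
\[
K(z,w)=c(k,z)\,K(k^{-1}z,k^{-1}w)\,c(k,w)^*,\qquad k\in\K,
\]
where $c(k,z)$ is invertible and holomorphic in $z$. It is \emph{normalized} if $K(z,0)=I$ for all $z$.
\end{defn}

For $n=1$, the tuples were described by Chavan and Yakubovich \cite{CY} on the ball and by Ghara, Kumar and Pramanick \cite{GKP} on a general domain. The kernel is determined by one positive number for each irreducible component of $\cP$. The recent papers \cite{EHP,GKT1,KMal} also work with scalar kernels.

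Higher rank was taken up by Ghara, Kumar, Misra and Pramanick \cite{GKMP}. Their main result \cite[Theorem 5.7]{GKMP} lists the non-negative definite kernels on $\mathbb B_d$ whose multiplier is assumed to be an irreducible representation of dimension $d$. Up to a character, this means $c(u)=u$ or $c(u)=\bar u$. For these two multipliers they also settle boundedness, reducibility and unitary equivalence. Their general decomposition theorem \cite[Theorem 2.7]{GKMP} requires $c$ to be a representation and $\cP\otimes V$ to be multiplicity free. They leave open the classification of $\mathcal A_d\U(\mathbb B_d)$, as well as the case of an arbitrary multiplier, even for $d=2$. We solve both problems by classifying $\mathcal A_n\U(\mathbb B_d)$ for every $n$ and every $d\geq2$.

In Section 2, we show that on any $\Omega$ the multiplier can be replaced by a representation of a compact group (Theorem \ref{model}). For the ball this group is $\U(d)$ itself. The one-variable counterpart is the theorem of Ghara, Kumar and Trivedi \cite{GKT2} that circular Cowen--Douglas operators are strongly circular.

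In Section 3, we show that for an arbitrary representation $c$ of $\U(d)$ the non-negative definite quasi-invariant kernels are the convergent sums
\[
K(z,w)=\sum_\mu\Phi_\mu(z)(I\otimes B_\mu)\Phi_\mu(w)^*,\qquad B_\mu\ge0
\]
(Theorem \ref{kernels}). Here $\mu$ runs over dominant weights and the $\Phi_\mu$ are polynomials built from Pieri maps. Compatible systems of Pieri maps go back to Olver; see \cite[Section 7]{BLV} and \cite{SS}. The coefficient in Lemma \ref{wigner} is a classical reduced Wigner coefficient, and its derivation from a Casimir operator follows the method of characteristic identities \cite{Go}. We include proofs because we need one normalization that controls products and adjoints together.

In Section 4, we obtain criteria for boundedness and irreducibility, and find all multipliers of irreducible tuples (Theorem \ref{graph}). We then prove a unique decomposition theorem up to similarity on any $\Omega$ (Theorem \ref{KS}). For strongly irreducible decompositions of Cowen--Douglas operators and tuples, see \cite{JGJ,Xu}. Kor\'anyi and Misra \cite{KM} obtained a decomposition up to similarity for tuples on the ball that are homogeneous under the full automorphism group. Our proof is modelled on the algebraic fact that the grading of an indecomposable module is unique up to a shift \cite{GG}. What has to be shown here is that the summands and the similarities can be chosen compatibly with the group.

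Section 5 contains the main result, Theorem \ref{main}, and its explicit form for $n\le d$. For domains other than the ball, our results are the structural ones of Sections 2 and 4.2; we do not give explicit formulas there.

\section{The multiplier of a quasi-invariant kernel}

If $\Omega=\mathbb B_d$, put $G=\U(d)$. Otherwise put $G=\mathbb T\times G_0$, where $G_0$ is the universal cover of the commutator subgroup of $\K$. In both cases $G$ is compact and connected, acts on $\Omega$ through a surjection onto $\K$, and contains a central circle $\mathbb T$ acting by scalars. Moreover
\[
G=(\mathbb R\times G_0)/\langle\gamma\rangle,\qquad\gamma=(\theta_0,g_0)\ \text{central},\quad\theta_0>0,
\]
with $G_0$ simply connected. For $\U(d)$, take $G_0=SU(d)$ and $\gamma=(2\pi/d,e^{-2\pi i/d}I)$. Representations are always continuous and unitary.

\begin{lemma}\label{lift}
Let $V$ be a finite dimensional Hilbert space and $\fA\subset\End V$ a unital $*$-subalgebra. Let $\mathcal G\subset G\times\U(V)$ be a closed subgroup that projects onto $G$, and whose fibre over the identity is the unitary group of $\fA$. Then $\mathcal G$ contains the graph of a representation $c$ of $G$ that commutes with $\fA$.
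\end{lemma}

\begin{proof}
Give the Lie algebra of the compact group $\mathcal G$ an invariant inner product. The Lie algebra of the fibre is an ideal. Its orthogonal complement is an ideal that commutes with it and projects isomorphically onto the Lie algebra of $G$. Integrating the inverse of this projection gives a homomorphism $x\mapsto(q(x),c_1(x))$ from $\mathbb R\times G_0$ to $\mathcal G$, where $q$ is the quotient map and $c_1$ commutes with $\fA$.

The unitary $c_1(\gamma)$ lies in $\fA$. Write it as $e^{iH}$, where $H=H^*$ is a polynomial in $c_1(\gamma)$. Then $H$ lies in the centre of $\fA$ and commutes with $c_1$. The representation $c(\theta,g)=c_1(\theta,g)e^{-i\theta H/\theta_0}$ is trivial on $\gamma$, and so descends to $G$. It has the required properties.
\end{proof}

By a \emph{model} we mean a space $\cH_K$ of $V$-valued holomorphic functions on $\Omega$, together with a representation $c$ of $G$ on $V$, such that $K$ is normalized, $\cP\otimes V$ is a dense subspace, $\bM$ is bounded, and
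\[
\pi(g)f=c(g)\,f\circ g^{-1}
\]
is unitary for all $g$. The last condition says that $K$ is quasi-invariant with multiplier $c$. In a model, $\bigcap_j\ker M_j^*$ is the space of constants, so $\bM\in\mathcal A_n\K(\Omega)$ with $n=\dim V$.

Let $X$ be a bounded operator intertwining the tuples of two models. By density of the polynomials, $X$ is multiplication by the holomorphic function $X(z)v=(Xv)(z)$. If $X$ is unitary, it preserves the constants, so $X(z)$ is a constant unitary $U$ and $UKU^*=K'$ (compare \cite{CS}). We call $X$ \emph{equivariant} if it also intertwines $\pi$ and $\pi'$, that is, if $c'(g)X(g^{-1}z)=X(z)c(g)$. Let $\fA_K\subset\End V$ be the commutant of all the values $K(z,w)$. Since a $*$-algebra of this kind is spanned by its unitaries, $\fA_K$ is also the commutant of $\{\bM,\bM^*\}$.

The next theorem strengthens \cite[Theorem 2.1]{GKMP}.

\begin{theorem}\label{model}
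Every $\bT\in\mathcal A_n\K(\Omega)$ is unitarily equivalent to the tuple $\bM$ of a model in which $c$ commutes with $\fA_K$. In particular, $\bT$ is an orthogonal sum of finitely many irreducible tuples from the classes $\mathcal A_m\K(\Omega)$. The summands are unique up to order and unitary equivalence.
\end{theorem}

\begin{proof}
By (ii) and (iii) of Definition \ref{class}, the map $p\otimes v\mapsto p(\bT)v$ identifies $\cP\otimes V$ with a dense subspace of the Hilbert space $\cH$ of $\bT$. An operator commuting with $\bT$ and $\bT^*$ preserves $V$, and hence acts on $\cP\otimes V$ by a constant matrix. Let $\fA$ be the algebra of these matrices.

Let $\mathcal G$ consist of the pairs $(g,U)\in G\times\U(V)$ for which $f\mapsto Uf\circ g^{-1}$ is isometric on $\cP\otimes V$. It is a closed subgroup, and its fibre over the identity is the unitary group of $\fA$. A unitary $\Gamma$ with $\Gamma\bT\Gamma^*=g^{-1}\cdot\bT$ preserves $V$, and $(g,\Gamma|_V)\in\mathcal G$. So $\mathcal G$ projects onto $G$. Lemma \ref{lift} provides $c$, and with it a representation $\pi$ on $\cH$.

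By (iii), each $f\in\cH$ defines a holomorphic function on $\Omega$. We check that this function determines $f$. The space $\cP\otimes V$ is the algebraic sum of finite dimensional eigenspaces of $\pi(\mathbb T)$, so $\cH$ is their Hilbert sum. If $f$ defines the zero function, so does each $\pi(\zeta)f$ with $\zeta\in\mathbb T$, and hence so does each Fourier component of $f$. These components are polynomials, so $f=0$.

Thus $\cH=\cH_K$ for some $K$. The kernel is normalized because $V$ is orthogonal to the polynomials vanishing at $0$, and $\fA=\fA_K$. Every projection in $\fA_K$ commutes with $c$ and therefore cuts out a model. The remaining assertions follow because $\fA_K$ is a finite dimensional $C^*$-algebra.
\end{proof}

The same reduction applies to kernels, without any boundedness or density hypothesis.

\begin{prop}\label{anymult}
Let $K$ be non-negative definite and quasi-invariant with an arbitrary multiplier, and suppose that $K(0,0)$ is invertible. Then $K(z,0)$ is invertible for all $z\in\Omega$. With $\Psi(z)=K(0,0)^{1/2}K(z,0)^{-1}$, the kernel $K_0(z,w)=\Psi(z)K(z,w)\Psi(w)^*$ is normalized, and it has a multiplier that is a representation of $G$.
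\end{prop}

\begin{proof}
The zero set of $\det K(\cdot,0)$ is invariant under $\mathbb T$ and misses $0$. By the identity theorem on each complex line through $0$, it is empty. The kernel $K_0$ is normalized and has some multiplier $c_0(k,z)$. Setting $w=0$ gives $c_0(k,z)c_0(k,0)^*=I$, so $c_0(k,z)$ is a unitary independent of $z$. Apply Lemma \ref{lift} with $\fA=\fA_{K_0}$ to the group of pairs $(g,U)$ satisfying $K_0(z,w)=UK_0(g^{-1}z,g^{-1}w)U^*$.
\end{proof}

\section{Quasi-invariant kernels on the ball}

In this section $\Omega=\mathbb B_d$ with $d\ge2$, and $t$ stands for $\inp zw$. We write $e_1,\dots,e_d$ for the standard basis of $\C^d$ and $\ep_1,\dots,\ep_d$ for that of $\mathbb Z^d$.

\subsection{Decomposition of $\cP\otimes V_\lambda$}
A weight $\lambda\in\mathbb Z^d$ is \emph{dominant} if $\lambda_1\ge\dots\ge\lambda_d$. Put $|\lambda|=\sum\lambda_i$ and $\mathbf 1=(1,\dots,1)$. We take weights and the action of $\mathfrak{gl}_d$ with respect to $u\mapsto\rho(\bar u)$ rather than $u\mapsto\rho(u)$. With this convention the matrix unit $e_{jk}$ acts on $\cP$ as $z_j\partial_k$.

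Let $(\rho_\lambda,V_\lambda)$ be the irreducible representation of highest weight $\lambda$, with a unit highest weight vector $v_\lambda$. For example, $\rho_{\ep_1}(u)=\bar u$ and $\rho_{-\ep_d}(u)=u$. We realize $\rho_{\lambda+k\mathbf 1}=\det^{-k}\rho_\lambda$ on the same space, with the same highest weight vector. For $\lambda,\mu\in\mathbb Z^d$ and $\nu\in\mathbb Z^{d-1}$, write
\begin{align*}
\lambda\preceq\mu\quad&\text{if}\quad\mu_1\ge\lambda_1\ge\mu_2\ge\dots\ge\mu_d\ge\lambda_d,\\
\nu\lhd\mu\quad&\text{if}\quad\mu_1\ge\nu_1\ge\mu_2\ge\dots\ge\nu_{d-1}\ge\mu_d.
\end{align*}
The relation $\preceq$ is not transitive. We use two classical facts \cite{GW}.
\begin{itemize}
\item \emph{Pieri's rule.} We have $\cP\otimes V_\lambda\cong\bigoplus_{\mu\succeq\lambda}V_\mu$, and $V_\mu$ occurs in degree $|\mu|-|\lambda|$.
\item \emph{The branching rule.} Under the stabilizer $\U(d-1)$ of $e_d$, the space $V_\mu$ contains the type $\nu$ once if $\nu\lhd\mu$, and contains no other types.
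\end{itemize}
Let $P_{\mu\nu}$ be the projection of $V_\mu$ onto the type $\nu$. For $i<j$ put $r_{ij}(\mu)=\mu_i-\mu_j+j-i$. Define
\begin{gather}
\tau_i(\mu)=\prod_{j<i}r_{ji}(\mu)\big(r_{ji}(\mu)-1\big),\label{tau}\\
\omega(\mu,\nu)=\frac{\prod_{1\le i\le j<d}(\mu_i-\nu_j+j-i)!}{\prod_{1\le j<i\le d}(\nu_j-\mu_i+i-j-1)!\ \prod_{1\le i<j\le d}(r_{ij}(\mu)-1)!},\quad\nu\lhd\mu.\label{omega}
\end{gather}
Thus $\tau_1=1$, and $\tau_i(\mu)>0$ whenever $\mu$ and $\mu+\ep_i$ are dominant.

Declare $z_1,\dots,z_d$ orthonormal in $\cP_1$. We regard a map $\iota:V_\kappa\to\cP\otimes V_\mu$ as a polynomial $\iota(z)$ with values in $\Hom(V_\kappa,V_\mu)$.

\begin{lemma}\label{wigner}
Let $\iota:V_{\mu+\ep_i}\to\cP_1\otimes V_\mu$ be an equivariant isometry. Then
\[
\iota(e_d)\iota(e_d)^*=\sum_{\nu\lhd\mu}\frac{\prod_{j=1}^{d-1}(\mu_i-\nu_j+j-i+1)}{\prod_{j\ne i}(\mu_i-\mu_j+j-i)}\,P_{\mu\nu}.
\]
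\end{lemma}

\begin{proof}
The Casimir element $\sum e_{jk}e_{kj}$ acts on $V_\mu$ by $\sum_j\mu_j(\mu_j+d+1-2j)$. Hence the self-adjoint operator $\Delta=\sum e_{jk}\otimes e_{kj}$ on $\cP_1\otimes V_\mu$ acts on the component $V_{\mu+\ep_i}$ by $\mu_i+1-i$. These numbers are distinct.

Fix $\nu\lhd\mu$ and put $J=\{j:\nu_j>\mu_{j+1}\}$. Let $Z$ be the space of $\U(d-1)$-highest weight vectors of weight $\nu$ in $\cP_1\otimes V_\mu$. By the branching rule, $\Delta|_Z$ has the simple eigenvalues $\mu_i+1-i$, where $i=1$ or $i-1\in J$.

We also have $Z=\C y\oplus Z'$. Here $y=z_d\otimes x_\nu$ for a unit vector $x_\nu$ of type $\nu$, and $Z'\subset\operatorname{span}(z_1,\dots,z_{d-1})\otimes V_\mu$. The compression of $\Delta$ to $Z'$ is the analogous operator for $\U(d-1)$. Its eigenvalues come from the types $\nu-\ep_j\lhd\mu$, so they are $\nu_j-j$ for $j\in J$, each simple. Cramer's rule gives
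\[
\inp{(x-\Delta)^{-1}y}{y}=\frac{\prod_{j=1}^{d-1}(x-\nu_j+j)}{\prod_{j=1}^d(x-\mu_j+j-1)},
\]
where we have inserted the equal factors $x-\nu_j+j=x-\mu_{j+1}+j$, for $j\notin J$, above and below. The residue at $x=\mu_i+1-i$ is $\|\iota^*y\|^2=\|\iota(e_d)^*x_\nu\|^2$. Since $\iota(e_d)$ commutes with $\U(d-1)$, the formula follows.
\end{proof}

\begin{prop}\label{pieri}
There are nonzero homogeneous polynomials $\phi_{\lambda\mu}:\C^d\to\Hom(V_\mu,V_\lambda)$ of degree $|\mu|-|\lambda|$, one for each pair $\lambda\preceq\mu$, with the following properties. We put $\phi_{\lambda\mu}=0$ for all other pairs.
\begin{enumerate}
\item[(a)] $\rho_\lambda(u)\phi_{\lambda\mu}(u^{-1}z)=\phi_{\lambda\mu}(z)\rho_\mu(u)$. Also $\phi_{\lambda\lambda}=I$ and $\phi_{\lambda+\mathbf 1,\mu+\mathbf 1}=\phi_{\lambda\mu}$.
\item[(b)] $\phi_{\lambda\mu}\phi_{\mu\kappa}=\phi_{\lambda\kappa}$ whenever $\lambda\preceq\mu$ and $\mu\preceq\kappa$.
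\item[(c)] For $\lambda\preceq\mu$,
\[
\phi_{\lambda\mu}(e_d)\phi_{\lambda\mu}(e_d)^*=\sum_{\nu\lhd\lambda,\ \nu\lhd\mu}\frac{\omega(\mu,\nu)}{\omega(\lambda,\nu)}\,P_{\lambda\nu}.
\]
\item[(d)] Summing over those $i$ for which $\mu+\ep_i$ is dominant,
\[
t\,I_{V_\mu}=\sum_i\tau_i(\mu)^{-1}\phi_{\mu,\mu+\ep_i}(z)\phi_{\mu,\mu+\ep_i}(w)^*.
\]
\end{enumerate}
\end{prop}

\begin{proof}
For $\xi\in Y\otimes V_\mu$, where $Y$ is any finite dimensional representation, let $L\xi\in Y$ be the coefficient of $v_\mu$. The map $L$ is injective on highest weight vectors. Indeed, such a vector is a map $V_\mu^*\to Y$ commuting with the raising operators, and these generate $V_\mu^*$ from the vector dual to $v_\mu$.

We may therefore define $\psi_{\mu,i}=\tau_i(\mu)^{1/2}\iota$, with $\iota$ as in Lemma \ref{wigner}, and fix its phase by requiring $\inp{\psi_{\mu,i}(z)v_{\mu+\ep_i}}{v_\mu}$ to be a positive multiple of $z_i$. The ranges of the isometries $\iota$ decompose $\cP_1\otimes V_\mu$, whose reproducing kernel is $tI$. So (d) holds for the maps $\psi_{\mu,i}$.

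Compare Lemma \ref{wigner} with \eqref{tau} and \eqref{omega}. We find that, on each type $\nu$ common to $V_{\mu+\ep_i}$ and $V_\mu$,
\begin{equation}\label{step}
\psi_{\mu,i}(e_d)=\Big(\frac{\omega(\mu+\ep_i,\nu)}{\omega(\mu,\nu)}\Big)^{1/2}\times\text{a unitary}.
\end{equation}
On the other types it vanishes.

Suppose that $i<j$ and that $\mu+\ep_i$ and $\mu+\ep_j$ are both dominant. We claim that
\begin{equation}\label{square}
\psi_{\mu,i}\,\psi_{\mu+\ep_i,j}=\psi_{\mu,j}\,\psi_{\mu+\ep_j,i}.
\end{equation}
Put $\kappa=\mu+\ep_i+\ep_j$. The type $(\mu_1,\dots,\mu_{d-1})$ is common to all four weights. By Pieri's rule and \eqref{step}, the two sides are nonzero and differ by a factor of modulus one. To find this factor, consider the highest weight vectors
\[
\xi=\psi_{\mu,j}(z)\psi_{\mu+\ep_j,i}(z')v_\kappa,\qquad\eta=\psi_{\mu,i}(z)\psi_{\mu+\ep_i,j}(z')v_\kappa
\]
in $\cP_1\otimes\cP_1\otimes V_\mu$. They are orthogonal, since the ranges of $\psi_{\mu,j}$ and $\psi_{\mu,i}$ are orthogonal. By weight considerations, $L\xi$ and $L\eta$ are combinations of $z_jz_i'$ and $z_iz_j'$. Since $\mu+\ep_i$ is not a weight of $V_{\mu+\ep_j}$, our choice of phases gives
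\[
L\xi=\alpha\,z_jz_i',\qquad L\eta=\beta\,z_iz_j'+\beta'z_jz_i',\qquad\alpha,\beta>0.
\]
Let $s$ be the self-adjoint unitary that interchanges $z$ and $z'$. Injectivity of $L$ gives $\eta=(\beta/\alpha)(s\xi+x\xi)$ for some scalar $x$. Orthogonality gives $x=-\inp{s\xi}{\xi}/\|\xi\|^2\in[-1,1]$. On setting $z'=z$, we see that the factor equals $(\beta/\alpha)(1+x)\ge0$. Hence it is $1$, which proves \eqref{square}.

If $\lambda\preceq\mu$, every integer point of the box $\prod_i[\lambda_i,\mu_i]$ is dominant. Define $\phi_{\lambda\mu}$ as the product of the maps $\psi$ along an increasing lattice path from $\lambda$ to $\mu$. By \eqref{square}, the product does not depend on the path. Property (a) is clear. Property (b) follows by concatenating paths if $\lambda\preceq\kappa$; otherwise both sides vanish by Pieri's rule.

A type common to $V_\lambda$ and $V_\mu$ occurs at every point of the box, so \eqref{step} gives (c). The type $(\lambda_1,\dots,\lambda_{d-1})$ is always common, so $\phi_{\lambda\mu}\ne0$.
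\end{proof}

Properties (a) and (c) give $\phi_{\lambda\mu}(z)\phi_{\lambda\mu}(z)^*$ in closed form for every $z$, and polarization gives the corresponding kernel.

\subsection{The kernels}
An arbitrary finite dimensional representation of $\U(d)$ has the form
\[
V=\bigoplus_\lambda V_\lambda\otimes E_\lambda,\qquad c=\bigoplus_\lambda\rho_\lambda\otimes I,
\]
where the $E_\lambda$ are finite dimensional Hilbert spaces, almost all zero. Put
\[
E=\bigoplus_\lambda E_\lambda,\qquad E(\mu)=\bigoplus_{\lambda\preceq\mu}E_\lambda,
\]
and let $Q_\mu$ be the projection of $E$ onto $E(\mu)$. Operators on $E(\mu)$ are extended by zero to $E$. For the weights with $E(\mu)\ne0$, the entries $\mu_2,\dots,\mu_d$ take finitely many values and $\mu_1$ is bounded below. Define
\[
\Phi_\mu(z)=\bigoplus_{\lambda\preceq\mu}\phi_{\lambda\mu}(z)\otimes I_{E_\lambda}:\ V_\mu\otimes E(\mu)\longrightarrow V.
\]
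By Pieri's rule, $x\mapsto\Phi_\mu(\cdot)x$ is an isomorphism onto the $\mu$-isotypic component of $\cP\otimes V$.

\begin{theorem}\label{kernels}
Every sesqui-analytic function $K$ on $\mathbb B_d\times\mathbb B_d$ that is quasi-invariant with multiplier $c$ has a unique expansion
\begin{equation}\label{exp}
K(z,w)=\sum_\mu\Phi_\mu(z)(I\otimes B_\mu)\Phi_\mu(w)^*,\qquad B_\mu\in\End E(\mu),
\end{equation}
with the terms grouped according to $|\mu|$. Moreover:
\begin{enumerate}
\item[(a)] $K$ is non-negative definite if and only if $B_\mu\ge0$ for all $\mu$. It is normalized if and only if
\begin{equation}\label{N}
B_\mu x=x\quad\text{for all $\mu$ and all }x\in E_\mu.\tag{N}
\end{equation}
\item[(b)] A family $B_\mu\ge0$ defines a kernel on $\mathbb B_d$ if and only if
\begin{equation}\label{G}
\limsup_{\mu_1\to\infty}\|B_\mu\|^{1/\mu_1}\le1.\tag{G}
\end{equation}
\item[(c)] If $K$ is non-negative definite, then $\cH_K$ contains $\cP\otimes V$ if and only if every $B_\mu$ is invertible on $E(\mu)$. In that case $\cH_K$ is the Hilbert sum of the isotypic components, and $\|\Phi_\mu x\|^2=\inp{(I\otimes B_\mu^{-1})x}{x}$.
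\item[(d)] The coefficients of $tK$ are
\begin{equation}\label{hat}
\widehat B_\mu=\sum_{i=1}^d\frac{Q_\mu B_{\mu-\ep_i}Q_\mu}{\prod_{j<i}r_{ji}(\mu)\big(r_{ji}(\mu)+1\big)},
\end{equation}
where $B_\kappa=0$ if $\kappa$ is not dominant.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F_m=\bigoplus_\lambda\cP_{m-|\lambda|}\otimes V_\lambda\otimes E_\lambda$, which is the sum of the isotypic components with $|\mu|=m$. The Taylor series of $K$ converges absolutely, so we may group it into terms belonging to $F_m\otimes\overline{F_{m'}}$. Quasi-invariance says that each term is an invariant tensor. Schur's lemma gives \eqref{exp} and its uniqueness.

(a) A kernel is non-negative definite exactly when its matrix of Taylor coefficients is non-negative; in one direction, this is the Gram matrix of the derivatives at $0$. In a basis adapted to the isotypic components, that matrix is $\bigoplus_\mu I\otimes B_\mu$. For $v\in V_\mu\otimes E_\mu$ we have $K(z,0)v=\Phi_\mu(z)(I\otimes B_\mu)v$ and $v=\Phi_\mu(z)v$. This gives \eqref{N}.

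(b) For $\|z\|=r$, the trace of the series at $(z,z)$ is
\[
\sum_\mu\sum_{\lambda\preceq\mu}r^{2(|\mu|-|\lambda|)}\,\|\phi_{\lambda\mu}(e_d)\|_{\rm HS}^2\,\tr(B_\mu)_{\lambda\lambda}.
\]
By the Cauchy--Schwarz inequality, \eqref{exp} converges locally uniformly if and only if this sum is finite for all $r<1$. When the other variables are fixed, $\omega(\mu,\nu)$ is a nonzero rational function of $\mu_1$, because $\mu_1$ occurs in $d-1$ factorials above and $d-1$ below. By Proposition \ref{pieri}(c), $\|\phi_{\lambda\mu}(e_d)\|_{\rm HS}^2$ lies between two fixed powers of $\mu_1$ for large $\mu_1$. As $|\mu|=\mu_1+O(1)$, the root test gives \eqref{G}.

(c) The $\mu$-th term of \eqref{exp} is the kernel of the space $\Phi_\mu(V_\mu\otimes\operatorname{ran}B_\mu)$, with the stated norm when $B_\mu$ is invertible. A convergent sum of functions from these spaces determines its terms, through its Taylor series. So $\cH_K$ is their Hilbert sum.

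(d) Insert Proposition \ref{pieri}(d) between the factors of each term of \eqref{exp}. By Proposition \ref{pieri}(b),
\[
\Phi_\mu(z)\big(\phi_{\mu,\mu+\ep_i}(z)\otimes I\big)=\Phi_{\mu+\ep_i}(z)\big(I\otimes Q_{\mu+\ep_i}|_{E(\mu)}\big).
\]
It remains to note that the denominator in \eqref{hat} is $\tau_i(\mu-\ep_i)$.
\end{proof}

When $c=\rho_\lambda$, the coefficients are scalars $b_\mu$, indexed by $\mu\succeq\lambda$. The next lemma locates the scalar kernels among these.

\begin{lemma}\label{scalar}
We have $t^\ell I_{V_\lambda}=\sum a_{\lambda\mu}\phi_{\lambda\mu}(z)\phi_{\lambda\mu}(w)^*$, summed over $\mu\succeq\lambda$ with $|\mu|-|\lambda|=\ell$, where
\[
a_{\lambda\mu}=\frac{\ell!}{\prod_i(\mu_i-\lambda_i)!}\prod_{i<j}\frac{(\mu_i-\mu_j+j-i)!\,(\lambda_i-\mu_j+j-i-1)!}{(\mu_i-\lambda_j+j-i)!\,(\lambda_i-\lambda_j+j-i-1)!}.
\]
Moreover $a_{\lambda,\lambda+\ell\ep_1}=1$. For fixed $\lambda$, the numbers $a_{\lambda\mu}$ are bounded and bounded away from zero.
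\end{lemma}

\begin{proof}
The case $\ell=0$ is clear. By \eqref{hat}, it suffices to check that for $\ell\geq1$ the quantities
\[
\frac{a_{\lambda,\mu-\ep_i}}{\tau_i(\mu-\ep_i)\,a_{\lambda\mu}}=\frac1\ell\,\frac{\prod_j(\mu_i-\lambda_j+j-i)}{\prod_{j\ne i}(\mu_i-\mu_j+j-i)},\qquad\mu_i>\lambda_i,
\]
add up to $1$. The right side vanishes when $\mu_i=\lambda_i$. For every $i$, it is $1/\ell$ times the residue of $\prod_j\frac{x-\lambda_j+j}{x-\mu_j+j}$ at $x=\mu_i-i$. Expansion at infinity shows that these residues add up to $\ell$.

The value at $\lambda+\ell\ep_1$ is immediate. For fixed $\mu_2,\dots,\mu_d$, the positive number $a_{\lambda\mu}$ is a rational function of $\mu_1$ of degree zero, which gives the last assertion.
\end{proof}

\subsection{Examples}\label{examples}
Let $\lambda=\ep_1$, so that $c(u)=\bar u$, and let $\dagger$ denote the transpose. The weights $m\ep_1$ and $m\ep_1+\ep_2$, for $m\ge1$, contribute the kernels
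\begin{equation}\label{Lm}
L_m=\frac{t^{m-2}}m\big(tI+(m-1)\bar wz^\dagger\big),\qquad L_m'=t^{m-1}\big(tI-\bar wz^\dagger\big).
\end{equation}
The kernel $\sum_\ell\big((a_{\ell,1}-a_{\ell,2})t^{\ell-1}\bar wz^\dagger+a_{\ell,2}t^\ell I\big)$ therefore has coefficients
\[
b_{(\ell+1)\ep_1}=a_{\ell,1},\qquad b_{\ell\ep_1+\ep_2}=a_{\ell,2}-\frac{a_{\ell,1}}{\ell+1}.
\]
Their non-negativity is the first condition in \cite[Theorem 5.7(a)]{GKMP}.

Now let $d=2$. Up to a character, any irreducible multiplier has $\lambda=(m,0)$. The coefficients are numbers $b_{p,q}$ with $p\ge m\ge q\ge0$. The matrix $K(re_2,re_2)$ is diagonal in the weight basis, with entries
\[
\sum_{q=0}^{\nu}\sum_{p\ge m}b_{p,q}\,\frac{(p-\nu)!\,\nu!\,m!}{(m-\nu)!\,(\nu-q)!\,(p-q)!}\,r^{2(p+q-m)},\qquad0\le\nu\le m.
\]
Formula \eqref{hat} reads
\[
\widehat b_{p,q}=b_{p-1,q}+\frac{b_{p,q-1}}{(p-q+1)(p-q+2)},
\]
where coefficients outside the range are zero.

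\section{Homogeneous operators}

\subsection{Boundedness and irreducibility}
We keep the notation of Section 3.

\begin{theorem}\label{bounded}
Let $K$ be the kernel \eqref{exp}, with all $B_\mu\ge0$. Then $\bM$ is bounded on $\cH_K$ if and only if there is a constant $C$ such that, for all $\mu$,
\begin{equation}\label{B}
\begin{aligned}
Q_\mu B_{\mu-\ep_1}Q_\mu&\le C\,B_\mu,\\
Q_\mu B_{\mu-\ep_i}Q_\mu&\le C\,(1+|\mu_1|)^2B_\mu,\qquad2\le i\le d.
\end{aligned}\tag{B}
\end{equation}
In that case $\|\sum_jM_jM_j^*\|$ is the least $C$ for which $\widehat B_\mu\le CB_\mu$ for all $\mu$.
\end{theorem}

\begin{proof}
The row $\bM$ is bounded with $\sum_jM_jM_j^*\le C$ if and only if $(C-t)K$ is non-negative definite. By Theorem \ref{kernels}, this means $\widehat B_\mu\le CB_\mu$ for all $\mu$. Each term of \eqref{hat} is non-negative. Its denominator is $1$ for $i=1$. For $i\ge2$ the denominator is comparable to $(1+|\mu_1|)^2$, since $\mu_2,\dots,\mu_d$ are bounded.
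\end{proof}

A \emph{datum} of rank $n$ consists of spaces $E_\lambda$ with $\sum\dim V_\lambda\dim E_\lambda=n$, and positive invertible operators $B_\mu$ on $E(\mu)$ satisfying \eqref{N}, \eqref{G} and \eqref{B}. By Theorems \ref{kernels} and \ref{bounded}, data and models on the ball are the same thing. A datum is \emph{indecomposable} if the only block diagonal operators $\bigoplus A_\lambda$ on $E$ commuting with every $B_\mu$ are the scalars.

\begin{prop}\label{irr}
The tuple of a datum is irreducible if and only if the datum is indecomposable and there is no factorization
\[
V=W\otimes V^\circ,\qquad c=\sigma\otimes c^\circ,\qquad K=I_W\otimes K^\circ
\]
with $\sigma$ an irreducible representation of dimension greater than one.
\end{prop}

\begin{proof}
An operator commuting with $c$ has the form $\bigoplus I\otimes A_\lambda$. By the uniqueness in Theorem \ref{kernels}, it lies in $\fA_K$ exactly when $\bigoplus A_\lambda$ commutes with all $B_\mu$. Necessity follows.

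For the converse, Theorem \ref{model} gives a multiplier $c_1$ for $K$ that commutes with $\fA_K$. Then $\sigma=cc_1^{-1}$ takes values in $\fA_K$, and is therefore a representation. If the datum is indecomposable, only the scalars in $\fA_K$ commute with $\sigma$. Hence $\fA_K$ is a factor $\End W\otimes I$, and $\sigma$ is irreducible on $W$. Both $c_1$ and $K$ commute with this factor, so we obtain a factorization as above. By hypothesis $\dim W=1$.
\end{proof}

We shall use the following observation. \emph{If $W$ and $W'$ are irreducible representations of $\U(d)$ of dimension greater than one, then $W\otimes W'$ is reducible.} Indeed, $\End W$ and $\End W'$ both contain the scalars and a copy of the self-dual representation $\mathfrak{sl}_d$. So $\End W\otimes\End W'$ has two independent invariants.

\begin{cor}\label{dichotomy}
Let $c=\rho_\lambda$ with $\dim V_\lambda>1$. Then $\bM$ is reducible if and only if $K$ is scalar valued, that is, if and only if
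\[
b_\mu=a_{\lambda\mu}\,b_{\lambda+\ell\ep_1}\quad\text{for all }\mu\succeq\lambda,\qquad\ell=|\mu|-|\lambda|.
\]
\end{cor}

\begin{proof}
The datum is indecomposable. In any factorization as in Proposition \ref{irr}, the observation forces $\dim V^\circ=1$. A scalar valued quasi-invariant kernel is a power series in $t$, so Lemma \ref{scalar} applies.
\end{proof}

Irreducible tuples need not have irreducible multipliers. Form a graph whose vertices are the weights $\lambda$ with $E_\lambda\ne0$, and join $\lambda$ to $\lambda'$ when
\begin{equation}\label{edge}
\max(\lambda_{j+1},\lambda'_{j+1})\le\min(\lambda_j,\lambda'_j),\qquad1\le j<d.
\end{equation}
This holds exactly when $\lambda\preceq\mu$ and $\lambda'\preceq\mu$ for some $\mu$. It also holds exactly when $V_\lambda$ and $V_{\lambda'}$ share a $\U(d-1)$-type.

\begin{theorem}\label{graph}
A representation $c$ of $\U(d)$ is the multiplier of a model with irreducible tuple if and only if its graph is connected.
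\end{theorem}

\begin{proof}
Each $E(\mu)$ is supported on a single component of the graph. If there are several components, every datum is therefore decomposable.

Suppose that the graph is connected. Consider all the polynomial kernels $\Phi_\mu(z)(I\otimes H)\Phi_\mu(w)^*$ with $H=H^*$. Choose finitely many of them, $K_1,\dots,K_p$, whose values span the same subspace of $\End V$ as the values of the whole family. Take $N$ larger than all their degrees, and put
\[
K=\frac I{1-t}+\delta\sum_{s=1}^pt^{sN}K_s.
\]
The first term comes from a datum, by Lemma \ref{scalar}. The second term changes finitely many coefficients and vanishes at $w=0$. So $K$ comes from a datum when $\delta>0$ is small.

Let $A\in\fA_K$. Separating degrees shows that $A$ commutes with each $K_s$. It therefore commutes with
\begin{equation}\label{blocks}
\phi_{\lambda\mu}(z)\phi_{\lambda'\mu}(w)^*\otimes H,\qquad H\in\Hom(E_{\lambda'},E_\lambda),
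\end{equation}
for all $\lambda,\lambda',\mu$. Taking $\lambda=\lambda'=\mu$ gives $A=\bigoplus A_\lambda\otimes I$ with $A_\lambda\in\End V_\lambda$. Taking $\lambda=\lambda'$ shows that $A_\lambda$ commutes with every kernel having multiplier $\rho_\lambda$.

If $\dim V_\lambda>1$, then $\lambda+\ep_i$ is dominant for some $i\ge2$. Doubling the coefficient of $(1-t)^{-1}I$ at this weight gives an irreducible tuple, by Corollary \ref{dichotomy}. So every $A_\lambda$ is a scalar. If $\lambda$ and $\lambda'$ are joined, then \eqref{blocks} is not identically zero for some $\mu$ and $H$, by the uniqueness in Theorem \ref{kernels}. The two scalars are then equal. Hence $\fA_K=\C I$.
\end{proof}

\subsection{Similarity}
In this subsection $\Omega$ is arbitrary, except in Corollary \ref{simirr}. A tuple is \emph{strongly irreducible} if it commutes with no idempotent other than $0$ and $I$.

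For a model $\cH$, let $\mathcal C$ be the commutant of $\bM$, let $\mathcal B=\{X(0):X\in\mathcal C\}\subset\End V$, and let $\mathcal J$ be the radical of $\mathcal B$. The group $G$ acts on these by conjugation. We call the model \emph{local} if $\mathcal B=\C I+\mathcal J$. A local model is strongly irreducible, because an idempotent function $X(z)$ has constant rank. We use two facts repeatedly.

\smallskip\noindent
(E1) \emph{An equivariant holomorphic function $X:\Omega\to\End V$ is a polynomial. If $X(0)$ is invertible, then $X^{-1}$ exists and is a polynomial in $X$.}

Indeed, equivariance under $\mathbb T$ bounds the degree of $X$ in terms of the characters in $c|_{\mathbb T}$. So these functions form a finite dimensional algebra, and those vanishing at $0$ form a nilpotent ideal.

\smallskip\noindent
(E2) \emph{Every $G$-fixed idempotent of $\mathcal B/\mathcal J$ is the image of an equivariant idempotent of $\mathcal C$.}

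Indeed, averaging over $G$ shows that $\mathcal C^G\to(\mathcal B/\mathcal J)^G$ is onto. The algebra $\mathcal C^G$ is finite dimensional and the kernel is a nil ideal, so idempotents lift.

\begin{lemma}\label{summand}
Let $\Pi\in\mathcal C^G$ be a nonzero idempotent. Then $\Pi\cH$, with the restrictions of $\bM$ and $\pi$, is unitarily equivalent to a model of rank $\tr\Pi(0)$.
\end{lemma}

\begin{proof}
Put $\Pi_0=\Pi$ and $\Pi_1=I-\Pi$. Let $N_j$ be the orthogonal complement, in $\Pi_j\cH$, of the functions vanishing at $0$. Evaluation at $0$ maps $N_j$ bijectively and equivariantly onto $\Pi_j(0)V$. Define $R(z)v=f(z)$, where $f\in N_0+N_1$ is determined by $f(0)=v$. Then $R$ is equivariant and $R(0)=I$. By (E1), both $R$ and $R^{-1}$ are polynomials.

Consequently $\cP\otimes V=\cP N_0\oplus\cP N_1$, and applying $\Pi$ shows that $\cP N_0$ is dense in $\Pi\cH$. The map $f\mapsto R^{-1}f$ carries $\Pi\cH$ to a Hilbert space of holomorphic functions with values in $\Pi(0)V$. In this space the polynomials are dense, and the constants are orthogonal to the functions vanishing at $0$. It is a model once $\Pi(0)V$ is given the inner product of $N_0$.
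\end{proof}

\begin{lemma}\label{factor}
Suppose that $\mathcal C^G$ contains no idempotent other than $0$ and $I$. Then $\mathcal B/\mathcal J\cong\End W$ for an irreducible representation $W$ of $G$. Moreover, $\cH$ is equivariantly similar to $\cL\otimes W$ for a model $\cL$ of rank $n/\dim W$.
\end{lemma}

\begin{proof}
Since $G$ is connected, it fixes the central idempotents of the semisimple algebra $\mathcal B/\mathcal J$. By (E2), this algebra is $\End W$ for some vector space $W$. The compact image of $G$ in $\mathrm{PGL}(W)$ is unitary for a suitable inner product. By Lemma \ref{lift} with $\fA=\C I$, the action comes from a representation on $W$. It is irreducible, again by (E2). Put $m=\dim W$.

For the model $\cH\otimes W^*$, the corresponding semisimple quotient is $\End(W\otimes W^*)$. The projection onto the invariant line of $W\otimes W^*$ has partial trace $I/m$ over $W^*$. Lift it by (E2) to an equivariant idempotent $\Pi\in\mathcal C\otimes\End W^*$. The partial trace $Z$ of $\Pi$ lies in $\mathcal C^G$, and $Z(0)\in I/m+\mathcal J$. So $Z$ is invertible by (E1), and
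\[
\tr\Pi(0)=\tr Z(0)=n/m.
\]
Put $\cL=\Pi(\cH\otimes W^*)$. By Lemma \ref{summand}, we may regard $\cL\otimes W$ as a model of rank $n$.

Let $X:\cL\otimes W\to\cH$ be given by contracting $W^*$ against $W$. Using dual bases of $W$ and $W^*$, put
\[
Yf=\sum_a\Pi(f\otimes w_a^*)\otimes w_a,\qquad f\in\cH.
\]
Both maps are bounded equivariant intertwiners, and $XY=Z$. The ranks agree, so $X(0)$ and $Y(0)$ are invertible. By (E1), $YX$ is invertible as well. Hence $X$ is invertible.
\end{proof}

\begin{lemma}\label{rigid}
Let $\cH$ and $\cH'$ be local models. Suppose that $X:\cH\to\cH'$ and $Y:\cH'\to\cH$ are intertwiners with $Y(0)=X(0)^{-1}$. Then, after $c'$ is multiplied by a character of $G$, the two models are equivariantly similar.
\end{lemma}

\begin{proof}
The functional $\chi=\frac1n\tr$ is multiplicative on $\mathcal B=\C I+\mathcal J$, and its kernel is $\mathcal J$. The matrix
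\[
h(g)=Y(0)c'(g)X(0)c(g)^{-1}
\]
lies in $\mathcal B$, since it is the value at $0$ of $Y\pi'(g)X\pi(g)^{-1}$. It satisfies $h(g_1g_2)=h(g_1)\,c(g_1)h(g_2)c(g_1)^{-1}$. So $\chi\circ h$ is a continuous character of $G$. Dividing $c'$ by this character, we may assume that $\chi\circ h=1$.

Define equivariant intertwiners by the strong integrals
\[
X_0=\int_G\pi'(g)X\pi(g)^{-1}\,dg,\qquad Y_0=\int_G\pi(g)Y\pi'(g)^{-1}\,dg.
\]
The matrices $Y(0)X_0(0)=\int h$ and $Y_0(0)X(0)=\int h^{-1}$ lie in $I+\mathcal J$. Hence $X_0(0)$ and $Y_0(0)$ are invertible. By (E1), so are $Y_0X_0$ and $X_0Y_0$, and therefore so is $X_0$.
\end{proof}

\begin{theorem}\label{KS}
Let $\Omega$ be an irreducible bounded symmetric domain.
\begin{enumerate}
\item[(a)] Every tuple in $\mathcal A_n\K(\Omega)$ is similar to a finite direct sum of strongly irreducible tuples from the classes $\mathcal A_m\K(\Omega)$.
\item[(b)] Suppose that two such sums admit intertwiners with dense range in both directions. Then their summands can be matched in similar pairs. In particular, the decomposition in {\rm(a)} is unique up to order and similarity, and quasi-similar tuples in these classes are similar.
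\item[(c)] Two strongly irreducible models are similar if and only if they become equivariantly similar after one multiplier is multiplied by a character.
\end{enumerate}
\end{theorem}

\begin{proof}
We show by induction on the rank that every model is similar to a direct sum of local models. If $\mathcal C^G$ has a nontrivial idempotent, Lemma \ref{summand} splits $\cH$, up to similarity, into two models of smaller rank. Otherwise Lemma \ref{factor} applies. If $\dim W=1$, the model is local. If $\dim W>1$, it is similar to a sum of copies of a model of smaller rank. This proves (a). It also shows that strongly irreducible models are local, so (c) follows from Lemma \ref{rigid}.

For (b), let $\cH=\bigoplus\cL_a$ and $\cH'=\bigoplus\cL_b'$ be sums of local models, and let $X$ and $Y$ be the intertwiners. Since their ranges are dense, $X(0)$ and $Y(0)$ are onto, and hence invertible. The inverse of $Y(0)X(0)$ is a polynomial in that matrix. So $X(0)^{-1}$ is also the value at $0$ of an intertwiner.

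Let $\mathcal B$ now be the algebra attached to $\cH\oplus\cH'$, and let $p_a,p_b'\in\mathcal B$ be the projections corresponding to the summands. We have just shown that $\bigoplus p_a\mathcal B\cong\bigoplus p_b'\mathcal B$ as right $\mathcal B$-modules. These modules are finite dimensional, and the summands have the local endomorphism rings $p_a\mathcal Bp_a$ and $p_b'\mathcal Bp_b'$. By the Krull--Schmidt theorem, we can renumber so that $p_a\mathcal B\cong p_a'\mathcal B$ for all $a$. This means that there are intertwiners between $\cL_a$ and $\cL_a'$ whose values at $0$ are mutually inverse. Lemma \ref{rigid} completes the proof.
\end{proof}

Write $x_\mu\asymp y_\mu$ when the ratio $x_\mu/y_\mu$ is bounded and bounded away from zero.

\begin{cor}\label{simirr}
Consider a model on $\mathbb B_d$ with $c=\rho_\lambda$ and $n=\dim V_\lambda>1$. Put $\ell=|\mu|-|\lambda|$. If $b_\mu\asymp b_{\lambda+\ell\ep_1}$, then $\bM$ is similar to $n$ copies of the tuple with scalar kernel $\sum_\ell b_{\lambda+\ell\ep_1}t^\ell$. Otherwise $\bM$ is strongly irreducible.
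\end{cor}

\begin{proof}
In the first case the two norms are equivalent, by Lemma \ref{scalar} and Theorem \ref{kernels}(c).

By Pieri's rule, $\mathcal C^G=\C I$, so Lemma \ref{factor} applies and $V_\lambda\cong V^\circ\otimes W$. If $\bM$ is not strongly irreducible, then $\dim W>1$. The observation before Corollary \ref{dichotomy} then shows that $\cL$ has rank one, with kernel $\sum k_\ell t^\ell$, say. After identifying $V^\circ\otimes W$ with $V_\lambda$, the equivariant similarity is a scalar. Hence $b_\mu\asymp k_\ell a_{\lambda\mu}\asymp k_\ell$, and so $b_\mu\asymp b_{\lambda+\ell\ep_1}$.
\end{proof}

\section{Classification}

We return to the ball. A \emph{shift} of a datum is obtained by adding the same vector $k\mathbf 1$ to all the indices $\lambda$ and $\mu$. By Proposition \ref{pieri}(a), this multiplies $c$ by a power of the determinant and does not change $K$. Every character of $\U(d)$ is such a power.

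\begin{theorem}\label{main}
Let $d\ge2$ and $n\ge1$.
\begin{enumerate}
\item[(a)] Up to unitary equivalence, the members of $\mathcal A_n\U(\mathbb B_d)$ are exactly the tuples $\bM$ with kernels
\[
K(z,w)=\sum_\mu\Phi_\mu(z)(I\otimes B_\mu)\Phi_\mu(w)^*,
\]
where $\sum_\lambda\dim V_\lambda\dim E_\lambda=n$, and the $B_\mu$ are positive invertible operators on $\bigoplus_{\lambda\preceq\mu}E_\lambda$ satisfying \eqref{N}, \eqref{G} and \eqref{B}.

\item[(b)] Each member is an orthogonal sum of irreducible tuples of this form, unique up to order and unitary equivalence. Two irreducible tuples, with data $(E,B)$ and $(E',B')$, are unitarily equivalent if and only if, after a shift of one datum, there are unitaries $U_\lambda:E_\lambda\to E_\lambda'$ such that $U=\bigoplus U_\lambda$ satisfies
\[
B_\mu'=UB_\mu U^*\quad\text{for all }\mu.
\]

\item[(c)] Each member is similar to a direct sum of strongly irreducible tuples of this form, unique up to order and similarity. Two strongly irreducible tuples are similar if and only if, after a shift of one datum, there is an operator $S:E\to E'$ with the following properties. Its blocks $S_{\lambda'\lambda}:E_\lambda\to E'_{\lambda'}$ vanish unless $\lambda'\preceq\lambda$, every $S_{\lambda\lambda}$ is invertible, and for some $C>0$ the operators $S_\mu=Q_\mu'SQ_\mu$ satisfy
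\[
C^{-1}B_\mu'\le S_\mu B_\mu S_\mu^*\le CB_\mu'\quad\text{for all }\mu.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Theorems \ref{model}, \ref{kernels} and \ref{bounded}. The decompositions in (b) and (c) are those of Theorems \ref{model} and \ref{KS}.

(b) A unitary intertwiner is a constant unitary $X$ with $XKX^*=K'$. Both $XcX^*$ and $c'$ are then multipliers of $K'$. So $Xc(u)X^*c'(u)^{-1}$ lies in $\fA_{K'}=\C I$, and it defines a character. After a shift, $X$ intertwines $c$ and $c'$, and hence $X=\bigoplus I\otimes U_\lambda$. For an operator of this form, the kernel $XKX^*$ has coefficients $UB_\mu U^*$. The uniqueness in Theorem \ref{kernels} gives both directions.

(c) By Theorem \ref{KS}(c), we need only find the equivariant similarities. By Pieri's rule, the equivariant holomorphic functions with values in $\Hom(V,V')$ are
\[
X_S(z)=\sum_{\lambda'\preceq\lambda}\phi_{\lambda'\lambda}(z)\otimes S_{\lambda'\lambda}.
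\]
Proposition \ref{pieri}(b) gives $X_S\Phi_\mu=\Phi_\mu'(I\otimes S_\mu)$. By Theorem \ref{kernels}(c), multiplication by $X_S$ is therefore unitarily equivalent to the orthogonal sum of the operators
\[
I_{V_\mu}\otimes(B_\mu')^{-1/2}S_\mu B_\mu^{1/2}.
\]
If $X_S$ is a similarity, then $X_S(0)=\bigoplus I\otimes S_{\lambda\lambda}$ is invertible. Conversely, if all the $S_{\lambda\lambda}$ are invertible, then each $S_\mu:E(\mu)\to E'(\mu)$ is invertible, being block triangular. Given this, the orthogonal sum is bounded with a bounded inverse exactly when the stated inequalities hold.
\end{proof}

For irreducible multipliers $\rho_\lambda$ and $\rho_{\lambda'}$, the criteria take a simple form. Two irreducible tuples are unitarily equivalent if and only if $\lambda'=\lambda+k\mathbf 1$ and $b'_{\mu+k\mathbf 1}=b_\mu$ for some $k$. Two strongly irreducible tuples are similar if and only if $\lambda'=\lambda+k\mathbf 1$ and $b'_{\mu+k\mathbf 1}\asymp b_\mu$ for some $k$. Corollaries \ref{dichotomy} and \ref{simirr} describe the remaining tuples.

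We can now answer the question about $\mathcal A_d\U(\mathbb B_d)$ raised in \cite{GKMP}.

\begin{cor}\label{low}
Let $n\le d$ and $\bT\in\mathcal A_n\U(\mathbb B_d)$. Then $\bT$ is unitarily equivalent to $\bM$ on $\cH_K$, where one of the following holds.
\begin{enumerate}
\item[(i)] $K=\sum_\ell A_\ell\inp zw^\ell$ for positive invertible $n\times n$ matrices $A_\ell$ with $A_0=I$, $\limsup\|A_\ell\|^{1/\ell}\le1$, and $A_{\ell-1}\le CA_\ell$ for some $C$.
\item[(ii)] $n=d$, and $K$ comes from a datum with $c(u)=\bar u$ or $c(u)=u$. Thus $K$ belongs to one of the two families of \cite[Theorem 5.7(a)]{GKMP}.
\end{enumerate}
Conversely, all these kernels give tuples in the class.
\end{cor}

\begin{proof}
By \cite[Lemmas 5.5 and 5.6]{GKMP}, an irreducible representation of $\U(d)$ of dimension at most $d$ is either a character, or a character times $u$ or $\bar u$. So either (ii) holds after a shift, or every weight $\lambda$ in the datum is a multiple of $\mathbf 1$.

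In the latter case, the weights $\mu\succeq\lambda$ are $\lambda+\ell\ep_1$, and $E(\mu)=E_\lambda$. Also $\phi_{\lambda\mu}(z)\phi_{\lambda\mu}(w)^*=t^\ell$ by Lemma \ref{scalar}. So $K$ is a power series in $t$, and we may take the trivial multiplier. Conditions \eqref{N}, \eqref{G} and \eqref{B} then become those in (i).
\end{proof}

New tuples appear as soon as $n=d+1$. Take $c(u)=1\oplus\bar u$. With the notation \eqref{Lm}, Proposition \ref{pieri}(b) shows that the normalized kernels are
\[
K(z,w)=\begin{pmatrix}1&0\\0&0\end{pmatrix}+\sum_{m\ge1}\begin{pmatrix}\alpha_mt^m&\beta_mt^{m-1}z^\dagger\\ \bar\beta_mt^{m-1}\bar w&\gamma_mL_m+\delta_mL_m'\end{pmatrix},
\]
with $\beta_1=0$ and $\gamma_1=1$. Here
\[
B_{m\ep_1}=\begin{pmatrix}\alpha_m&\beta_m\\ \bar\beta_m&\gamma_m\end{pmatrix},\qquad B_{m\ep_1+\ep_2}=\delta_m.
\]
Assume that these coefficients are positive definite and satisfy \eqref{G}. By Theorem \ref{bounded}, $\bM$ is bounded if and only if there is a constant $C$ such that, for all $m\ge2$,
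\[
B_{(m-1)\ep_1}\le CB_{m\ep_1},\qquad\delta_{m-1}\le C\delta_m,\qquad\gamma_m\le Cm^2\delta_m.
\]
By Proposition \ref{irr}, it is then irreducible if and only if some $\beta_m$ is nonzero.

\end{document}
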